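\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Fpn}{{\mathbb F}_{p^n}}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\pp}{\mathfrak p}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ii}{\sqrt{-1}}

\title[Joint linear independence of zeros]{Joint linear independence of the zeros of Dirichlet $L$-functions over $\Fp[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for almost all irreducible moduli of a fixed degree $n\geq 4$ over a large prime field, the zeros of all but a vanishing proportion of the Dirichlet $L$-functions are jointly linearly independent, apart from the relations among their root numbers. Earlier results of this kind treated logarithmically many $L$-functions at a time. We deduce an asymptotic formula for the dimension of the span of all the zeros, and show that every ordering occurs in prime races with many contestants.
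\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $Q\in\Fp[T]$ a monic irreducible polynomial of degree $n$. The Dirichlet characters modulo $Q$ form a cyclic group of order $N:=p^n-1$. The $L$-function of a non-trivial character $\chi$ is the polynomial
$$
L(u,\chi):=\sum_{f\text{ monic},\ \deg f<n}\chi(f)u^{\deg f}.
$$
If $\chi$ is \emph{odd}, that is, non-trivial on $\Fp^\times$, then by Weil's theorem (see \cite{rosen})
$$
L(u,\chi)=\prod_{i=1}^{n-1}(1-\alpha_i(\chi)u),\qquad \alpha_i(\chi)=\sqrt p\,\exp(\ii\,\gamma_i(\chi)),
$$
with real $\gamma_i(\chi)$, which we call the \emph{angles} of $\chi$. Otherwise $L(u,\chi)$ is the product of $1-u$ and $n-2$ factors of this form. The angles of $\overline\chi$ are the opposites of those of $\chi$, so we fix a set $\XX$ of representatives of the non-trivial characters modulo conjugation.

Rubinstein and Sarnak \cite{rubinstein-sarnak} based their analysis of prime races on the hypothesis that the non-negative ordinates of the zeros of all the $L$-functions to a given modulus are linearly independent over $\QQ$. Its analogue for the angles together with $\pi$ was introduced by Cha \cite{cha}, who also found moduli for which it fails. The root numbers are a systematic source of relations. For odd $\chi$ we have
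\begin{equation}\label{root}
\prod_i\alpha_i(\chi)=\pm\chi(Q')\,G_n(\chi)/G_1(\chi),
\end{equation}
where $G_n(\chi)$ and $G_1(\chi)$ are the Gauss sums of $\chi$ over $\Fp[T]/(Q)$ and over $\Fp$. Identities between Gauss sums, such as $G_n(\chi^p)=G_n(\chi)$, therefore give linear relations among the sums $\sum_i\gamma_i(\chi)$. The problem is to decide whether a typical modulus has any others.

Generic linear independence was proved by Kowalski \cite{kowalski} for families of hyperelliptic curves over $\mathbb F_q$ (see also \cite{bdkl}), and by Cha, Fiorilli and Jouve \cite{cfj} for families of elliptic curves. Kowalski asks for the relations among all the members of a family at once, and treats most sets of $o(\sqrt{\log q})$ members. The closest result to ours is due to Perret-Gentil \cite{perret}, who treats most sets of $o(\log q)$ even characters modulo a power of $T$, in fixed characteristic. He notes that the large sieve used in these works only reaches small subsets of a family. He also leaves open the case of squarefree moduli, where the characters are not parametrized by a variety.

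Our main result treats $100\%$ of the characters to a prime modulus simultaneously.

\begin{theorem}\label{main}
For every $n\geq 4$ there is a $\delta>0$ such that, for every prime $p$, all but $O(p^{n-\delta})$ monic irreducible $Q\in\Fp[T]$ of degree $n$ have the following property. If $\nu_{\chi,i}$ are rational numbers with
$$
\sum_{\chi\in\XX}\sum_i\nu_{\chi,i}\,\gamma_i(\chi)\in\QQ\pi,
$$
then $\nu_{\chi,1}=\cdots=\nu_{\chi,n-1}$ for every $\chi\in\XX$ of order at least $Np^{-\delta}$.
\end{theorem}

We call the characters of order at least $Np^{-\delta}$ \emph{large}. By the divisor bound, only $O(p^{n-\delta/2})$ characters are not large. The relation in the theorem may involve every character modulo $Q$, and the conclusion is that a large one enters it only through its root number. The relations among root numbers do not depend on $Q$, and are determined by Stickelberger's formula (\ref{stick}) below.

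The field $\Fp$ must be prime in our proof, and the degree $n$ is fixed. We do not determine the relations among the angles of the characters that are not large.

The total number of angles of the $\chi\in\XX$ is asymptotic to $(n-1)p^n/2$. The theorem tells us how many of them are independent.

\begin{corollary}
For $Q$ as in Theorem \ref{main}, the $\QQ$-span of all the angles has dimension
$$
\frac{n-2}{2}\,p^n+\frac{\varphi(p^n-1)}{2n}+O(p^{n-\delta/2}).
$$
\end{corollary}

\begin{proof}
By the theorem, the dimension is $(n-2)N/2+\rho+O(p^{n-\delta/2})$, where $\rho$ is the rank of the group generated by the numbers (\ref{root}) divided by $p^{(n-1)/2}$. An element of this group is a root of unity exactly when its valuations above $p$ vanish. So by (\ref{stick}), $\rho$ differs by $O(p^{n-1})$ from the dimension of the span of the functions
$$
s\mapsto\sum_{j=0}^{n-1}\left(\{skp^j/N\}-\tfrac12\right),\qquad 0<k<N,
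$$
on $(\ZZ/N)^\times$. The functions $\{sk/N\}-\frac12$ span all odd functions, because the Bernoulli number $B_{1,\psi}$ of an odd primitive character $\psi$ is non-zero. Hence the span in question is the space of odd functions invariant under multiplication by $p$, which has dimension $\varphi(N)/2n$.
\end{proof}

We also get an unconditional result on prime races. Let $\Pi(X;a)$ be the number of monic irreducible polynomials of degree $X$ congruent to $a$ modulo $Q$.

\begin{corollary}
Let $p$ be sufficiently large and $Q$ as in Theorem \ref{main}. For every $2\leq r\leq p^{\delta/5}$ and all distinct invertible classes $a_1,\ldots,a_r$ modulo $Q$, the set of $X$ such that
$$
\Pi(X;a_1)<\Pi(X;a_2)<\cdots<\Pi(X;a_r)
$$
has positive lower density.
\end{corollary}

\begin{proof}
For large $X$, the explicit formula gives
$$
p^{-X/2}\big(NX\,\Pi(X;a)-p^X\big)=-\sum_{\chi\neq1}\overline\chi(a)\sum_i\exp(\ii\,X\gamma_i(\chi))+O(1).
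$$
The points $(\exp(\ii\,X\gamma_i(\chi)))_{\chi\in\XX,i}$ are equidistributed in a compact group. By the theorem and duality, this group contains every point whose coordinates have product $1$ at each large $\chi$ and are equal to $1$ at the other $\chi$. Every number in the unit disc is the trace of an element of $\mathrm{SU}(n-1)$. So there is such a point whose coordinates at each large $\chi$ add up to $-r^{-2}\sum_{l=1}^r l\chi(a_l)$. At this point, by orthogonality, the right-hand side for $a=a_l$ equals $Nl/r^2+O(p^{n-\delta/2})$. These values increase strictly with $l$, and this remains true in a neighbourhood of the point.
\end{proof}

Theorem \ref{main} rests on a statement about Galois groups. Let $K=\QQ(\mu_N)$, and let $Z_\chi$ be the set of the $\alpha_i(\chi)$. Denote by $V_\chi$ the representation of $\Gal(\overline\QQ/K)$ on the vectors of $\QQ^{Z_\chi}$ with sum zero.

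\begin{theorem}\label{galois}
For every $n\geq4$ there is a $\delta>0$ such that the following holds for all but $O(p^{n-\delta})$ of the moduli $Q$. If $\chi$ is large, then $L(u,\chi)$ is separable with Galois group $S_{n-1}$ over $K$, and $V_\chi\not\cong V_{\chi'}$ for every non-trivial character $\chi'\neq\chi,\overline\chi$ modulo $Q$.
\end{theorem}

The primes of $K$ have norm at least $p^n$, which is too big for the large sieve. We use instead the primes above $p$. At some of them the reduction of $L(u,\chi)$ is given by a formula of Carlitz, and we prove that many of these reductions factor independently as $Q$ varies. If $V_\chi\cong V_{\chi'}$, each irreducible reduction of $L(u,\chi)$ forces the root number of $\chi'$ to have extreme valuation. These conditions turn out to determine $\chi'$ up to conjugation and $p$-th powers, and the $p$-th powers are then excluded directly.

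Section \ref{modp} recalls the formulas of Carlitz and Stickelberger. Section \ref{equi} proves the equidistribution statement, and Section \ref{lines} contains two elementary lemmas. Theorems \ref{galois} and \ref{main} are proved in Sections \ref{proofgalois} and \ref{proofmain}.

Throughout, $n\geq4$ is fixed, $m:=n-1$, and $p$ is large in terms of $n$. Implied constants depend only on $n$ unless indicated. We write $\{x\}$ for the fractional part, $\|x\|$ for the distance to $\ZZ$, and $|\cdot|_1$ for the sum of the absolute values of the coordinates of a vector or of the coefficients of a polynomial.

\section{$L$-functions at the primes above $p$}\label{modp}

Fix a prime $\pp$ of $K$ above $p$, and identify its residue field with $\Fpn$. Let $\omega:\Fpn^\times\to\mu_N$ be the Teichm\"uller character. We parametrize the moduli, $n$ times each, by their roots $\theta\in\Fpn$. The characters modulo $Q$ are then
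$$
\chi_k(f):=\omega(f(\theta))^{-k},\qquad k\in\ZZ/N,
$$
and we write $L_k,Z_k,V_k$ for the objects attached to $\chi_k$. The character $\chi_k$ is odd when $p-1\nmid k$, and large when $\gcd(k,N)\leq p^\delta$.

For $s$ prime to $N$, the automorphism $\sigma_s:\zeta\mapsto\zeta^s$ of $K$ sends $L_k$ to $L_{sk}$. So $V_{sk}$ is obtained from $V_k$ by conjugating with a lift of $\sigma_s$. Together with the bijection $\alpha\mapsto p/\alpha$ from $Z_k$ to $Z_{-k}$, this gives
\begin{equation}\label{transport}
V_{-k}\cong V_k,\qquad\qquad V_k\cong V_g\ \Longrightarrow\ V_{sk}\cong V_{sg}.
\end{equation}

The coefficients of $L_k$ reduce modulo $\pp$ to power sums of polynomials, as in the theory of Goss \cite[Chapter 8]{goss}. For $1\leq k\leq p$, Carlitz's formula (see \cite{thakur}) states that
$$
\sum_{f\text{ monic},\ \deg f=d}f^{-k}=\prod_{i=1}^d(T-T^{p^i})^{-k}.
$$
Hence, for $1\leq k\leq p-2$, the reduction of $L_k$ is the polynomial of degree $m$
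\begin{equation}\label{carlitz}
F_k(u):=\sum_{d=0}^m\frac{u^d}{(x_1\cdots x_d)^k},\qquad x_i:=\theta-\theta^{p^i}.
\end{equation}
Let $C$ be a conjugacy class of $S_m$. We say that such a $k$ \emph{has type} $C$ if $F_k$ is separable and the degrees of its irreducible factors over $\Fpn$ are the cycle lengths of $C$. In that case $V_k$ is unramified at $\pp$ and its Frobenius acts on $Z_k$ with cycle type $C$. We call $k$ \emph{inert} if $F_k$ is irreducible.

By Euler's formula for the dual basis of $1,\theta,\ldots,\theta^m$, the values at $\theta$ of the monic polynomials of degree $m$ are the $x$ with $\mathrm{Tr}(x/Q'(\theta))=1$. Grouping the terms of $G_n(\chi)$ by their trace gives (\ref{root}).

For an integer $g$, define $w(g)\in\RR^{n+1}$ by
$$
w_j(g):=gp^j/N\quad(0\leq j<n),\qquad w_\infty(g):=-g/(p-1).
$$
Its coordinates have sum zero. Stickelberger's theorem \cite[Chapter 11]{bew} states that the Gauss sum of $\omega^{-g}$ over $\mathbb F_{p^f}$ has $p$-adic valuation $\sum_{j<f}\{gp^j/(p^f-1)\}$. Applying it with $f=n$ and $f=1$ we get, for $p-1\nmid g$,
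\begin{equation}\label{stick}
v_\pp\Big(\prod_i\alpha_i(\chi_g)\Big)=\sum_{j\in\{0,\ldots,n-1,\infty\}}\{w_j(g)\}-1.
\end{equation}

Let $z\in\RR^{n+1}$ have sum zero and no integer coordinate. We call $z$ \emph{positive} if $\sum_j\{z_j\}=1$, \emph{negative} if $\sum_j\{z_j\}=n$, and \emph{definite} in either case. Note that $z$ is negative exactly when $-z$ is positive.

\begin{lemma}\label{inert}
If $k$ is inert, $p-1\nmid g$ and $V_k\cong V_g$, then $w(g)$ is definite.
\end{lemma}

\begin{proof}
Comparing dimensions, $|Z_g|=m$. The inertia group at $\pp$ acts trivially on $V_g$, and the decomposition group has no invariants. So the elements of $Z_g$ lie in an unramified extension of $\QQ_p$ and are conjugate over $K_\pp$. They therefore have a common integer valuation. It is $0$ or $1$, since $\alpha$ and $p/\alpha$ are both integral. So (\ref{stick}) equals $0$ or $m$.
\end{proof}

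\section{Equidistribution of factorization types}\label{equi}

We will need exponents $k$ almost as big as $p$, for which the coefficients of $F_k$ have very high degree. This degree can be lowered when $bk=\kappa+\kappa'p$ for small integers $b,\kappa,\kappa'$.

Let $b\geq1$ be prime to $pN$, so in particular odd. Let $Y$ be the variety over $\Fp$ with coordinates $\theta_a$ and $z_{a,a'}$, for $a\neq a'$ in $\ZZ/n$, defined by
$$
z_{a,a'}^b=\theta_a-\theta_{a'}\neq0,\qquad z_{a',a}=-z_{a,a'}.
$$
It is smooth of dimension $n$, and geometrically irreducible by Kummer theory. For integers $\kappa,\kappa'$ and $a\in\ZZ/n$ put
$$
F_{\kappa,\kappa',a}(u):=\sum_{d=0}^mu^d\prod_{i=1}^dz_{a,a+i}^{-\kappa}\,z_{a+1,a+1+i}^{-\kappa'}.
$$

\begin{proposition}\label{monodromy}
Let $\mathcal K$ be a set of $r$ pairs $(\kappa,\kappa')$ with $0<2\kappa'<\kappa<p$, no three of them proportional. The $nr$ polynomials $F_{\kappa,\kappa',a}$ are separable, and their joint Galois group over $\Fpb(Y)$ is $S_m^{nr}$.
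\end{proposition}

\begin{proof}
Fix $(\kappa_0,\kappa_0')\in\mathcal K$. Call a polynomial \emph{special} if $a=0$ and $(\kappa,\kappa')$ is proportional to $(\kappa_0,\kappa_0')$. We construct a field containing $\Fpb(Y)$ over which the one or two special polynomials have joint group $S_m$ or $S_m^2$, and all the others split with distinct roots. By the symmetry $a\mapsto a+1$, this proves the proposition.

Let $\Omega$ be an algebraic closure of $\Fpb(\theta_a:a\neq-1,2)$, and let $\mathcal L:=\Omega(M)((\varepsilon))$. Choose positive multiples $\mu_{-1},\mu_1$ of $m!$ such that
$$
\kappa_0\mu_{-1}=(m-1)\kappa_0'\mu_1,
$$
and put $\mu_a=0$ for $a\neq\pm1$. Embed $\Fpb(Y)$ in $\mathcal L$ by setting
$$
z_{-1,0}=M^{m!}\varepsilon^{\mu_{-1}},\qquad z_{1,2}=\varepsilon^{\mu_1}.
$$
This determines $\theta_{-1}$ and $\theta_2$, which reduce to $\theta_0$ and $\theta_1$. For all other pairs $\{a,a'\}$, Hensel's lemma provides a unit $z_{a,a'}$ with residue in $\Omega$.

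The coefficient of $u^d$ in $F_{\kappa,\kappa',a}$ has valuation $0$ for $d=0$, $-\Delta$ for $0<d<m$, and $-\Delta-\Delta'$ for $d=m$, where
$$
\Delta=\kappa\mu_a+\kappa'\mu_{a+1},\qquad\Delta'=\kappa\mu_{a-1}+\kappa'\mu_a.
$$
All slopes of the Newton polygon are integers. So if the residual polynomials of its sides are separable, the Galois group over $\mathcal L$ is their Galois group over $\Omega(M)$.

Suppose first that $a\in\{-1,0,1,2\}$. Then $\Delta'>0$, and only the points with $d=0,1,m$ can lie on the polygon. They are collinear when $\Delta'=(m-1)\Delta$, and we check that this happens only for the special polynomials. For $a=0$ this is clear. For $a=\pm1$ it would give $\kappa'=(m-1)\kappa$. For $a=2$ and $n\geq5$ we have $\Delta=0$. For $a=2$ and $n=4$ it would give $\kappa\mu_1=2\kappa'\mu_{-1}$, whereas $\kappa>2\kappa'$ and $\mu_1>\mu_{-1}$. In the non-collinear cases the residual polynomials are binomials of degree at most $m$ with coefficients in $\Omega^\times M^{m!\ZZ}$, so they split with distinct roots.

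Now let $3\leq a\leq n-2$, so that $n\geq5$ and $\Delta'=0$. The polygon has a horizontal side of length $m$ or $m-1$, and possibly a side of length one. Up to a scalar, the residual polynomial of the horizontal side has coefficients in $\Omega$, so we only need to see that it is separable. Take a valuation of $\Omega$ extending the order of vanishing of the residue of $\theta_a-\theta_{a-1}$. The only factors of the coefficients that are not units come from $z_{a,a-1}$ and, if $a=3$, from $z_{3,1}$. So the valuations of the coefficients are proportional to $(0,\ldots,0,-1)$ or to $(0,\ldots,0,-1,-2)$. As the degree is at least $3$, the new polygon has a single side containing no intermediate point. Its residual polynomial is a separable binomial, as required.

The residual polynomial of a special $F_{\kappa,\kappa',0}$ is, after scaling the variable,
$$
1+U+\beta M^{-m!\kappa}U^m,\qquad\beta\in\Omega^\times.
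$$
The cover $U\mapsto-(1+U)/U^m$ is branched over $\infty$, $0$ and one further point. Its inertia groups there are generated by an $m$-cycle, an $(m-1)$-cycle and a transposition, so its group is $S_m$. The only non-trivial abelian subcover of its Galois closure ramifies at the third point. Hence the group is still $S_m$ after the Kummer pull-back by $\beta M^{-m!\kappa}$. The pull-back has exactly $m!\kappa$ branch points in $\Omega^\times$, with transpositions as inertia.

If there are two special polynomials, the one with the bigger $\kappa$ has a branch point in $\Omega^\times$ that the other lacks. The joint group then contains a transposition of one factor alone. It surjects onto both factors, so it is $S_m^2$.
\end{proof}

\begin{proposition}\label{count}
Let $\mathcal K=\{(\kappa_i,\kappa_i')\}_{i\leq r}$ be as in Proposition \ref{monodromy}, with $b,\kappa_i\leq B$. Suppose that $bk_i=\kappa_i+\kappa_i'p$ for integers $1\leq k_i\leq p-2$. For any conjugacy classes $C_1,\ldots,C_r$, the proportion of $\theta$ for which every $k_i$ has type $C_i$ is
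$$
\prod_{i=1}^r\frac{|C_i|}{m!}+O_r\big(B^{O_r(1)}p^{-1/2}\big).
$$
\end{proposition}

\begin{proof}
We use the usual twisting argument. Let $\widetilde Y$ parametrize the points of $Y$ at which all the $F_{\kappa_i,\kappa_i',a}$ are separable, together with orderings $(U_{i,a,l})_{l\leq m}$ of their roots. By Proposition \ref{monodromy} it is geometrically irreducible of dimension $n$. Add as a coordinate the inverse of the product of all the $z_{a,a'}$ and all the $U_{i,a,l}-U_{i,a,l'}$ with $l\neq l'$. Then $\widetilde Y$ is closed in an affine space, of degree $\ll_rB^{O_r(1)}$ by B\'ezout's inequality.

Choose $g_i\in C_i$. Let $\Sigma$ be the permutation of the coordinates that adds $1$ to all indices in $\ZZ/n$, and also applies $g_i$ to the index $l$ when $a$ passes from $n-1$ to $0$. It preserves $\widetilde Y$. By Lang's theorem, the points of $\widetilde Y$ on which the $p$-th power map agrees with $\Sigma$ correspond to the $\Fp$-points of a linear transform of $\widetilde Y$.

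By Cafure and Matera \cite{cafure-matera}, a geometrically irreducible affine $\Fp$-variety of dimension $n$ and degree $d$, with $p>2(n+1)d^2$, has $p^n$ points up to an error of at most $d^2p^{n-1/2}+5d^{13/3}p^{n-1}$. If the condition on $p$ fails, the proposition is trivial. So we have $p^n+O_r(B^{O_r(1)}p^{n-1/2})$ points.

At such a point, $\theta:=\theta_0$ has degree $n$ and $\theta_a=\theta^{p^a}$. Each $z_{a,a'}$ is the unique $b$-th root of $\theta_a-\theta_{a'}$ in $\Fpn$, and $z_{a,a'}^p=z_{a+1,a'+1}$. Hence $x_j^{k_i}=z_{0,j}^{\kappa_i}z_{1,j+1}^{\kappa_i'}$, and $F_{\kappa_i,\kappa_i',0}=F_{k_i}$. So the point amounts to $\theta$ and an ordering of the roots of each $F_{k_i}$ on which the $p^n$-th power map acts by $g_i$. Every $\theta$ with the required types has $\prod_im!/|C_i|$ such orderings, and the other $\theta$ have none.
\end{proof}

Fix an integer $C_0$ depending only on $n$, to be specified in Section \ref{proofgalois}, and put
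$$
R:=\lceil p^\delta\rceil,\qquad B:=R^{C_0}.
$$
We always take $\delta$ so small that $B^4<p$. A positive integer $v$ is \emph{admissible} if $bv=\kappa+\kappa'p$ for some integers $b,\kappa,\kappa'\in[1,B]$ with $b$ prime to $N$ and $\kappa>2\kappa'+b$.

\begin{proposition}\label{regular}
If $\delta$ is small enough in terms of $n$, then all but $O(p^n/R)$ values of $\theta$ have the following two properties.
\begin{enumerate}
\item Let $v$ be admissible, fix a sign, and let $I\subseteq[1,B]$ consist of $R$ consecutive integers. Let $\EE\subseteq[1,B]$ consist of one or two integers, with a class $C_e$ given for each $e\in\EE$. Suppose that $e(iv+1)\leq p-2$ for all $e\in\EE$ and $i\in I$. Then for some $i\in I$ the number $s=iv\pm1$ is prime to $N$, and $es$ has type $C_e$ for every $e\in\EE$.
\item If $n\geq5$ and $1\leq e\leq2R$, then $(x_2/x_1)^e\notin\Fp$.
\end{enumerate}
\end{proposition}

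\begin{proof}
There are $O(B^6)$ choices of data in (1); fix one of them. Each prime factor of $N$ divides $iv\pm1$ for at most one residue class of $i$. By inclusion-exclusion, at least $R\varphi(N)/N-p^{o(1)}$ elements of $I$ give a number prime to $N$. Select $J=\lceil R^{1/2}\rceil$ of them. For each, let $\xi_i(\theta)$ be the indicator function of the required types, and put $\beta=\prod_{e}|C_e|/m!$.

We have
$$
b\cdot e(iv\pm1)=e(i\kappa\pm b)+ei\kappa'\,p.
$$
The pairs $(e(i\kappa\pm b),ei\kappa')$ are distinct and satisfy the inequalities of Proposition \ref{monodromy}. Two of them are proportional only if they have the same $i$. By Proposition \ref{count}, a product of $l\leq2r$ distinct $\xi_i$ has mean $\beta^l+O_r(B^{O_r(1)}p^{-1/2})$. Expanding, the $2r$-th moment of $\sum_i(\xi_i-\beta)$ is
$$
\ll_rJ^r+J^{2r}B^{O_r(1)}p^{-1/2}.
$$
So the proportion of $\theta$ for which all $\xi_i$ vanish is $\ll_rR^{-r/2}+B^{O_r(1)}p^{-1/2}$. Take $r=12C_0+2$ and then $\delta$ small. The sum of these proportions over all the data is $O(1/R)$.

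For (2), note that $x_2/x_1=1+(\theta-\theta^p)^{p-1}$. So an exceptional $\theta$ is a root of one of $2R$ non-zero polynomials of degree less than $2Rp^3$.
\end{proof}

\section{Definite points on a line}\label{lines}

A long segment on which definite points are dense must be close to a line along which only two coordinates move. The constant $4$ in the following lemma is important for its application.

\begin{lemma}\label{line}
Let $\eta>0$ be small enough in terms of $n$. Let $w,y\in\RR^{n+1}$ have sum zero, and put $z(\lambda)=w+\lambda y$. Suppose that $z(\lambda)$ is definite at points $\lambda_0<\cdots<\lambda_J$ with $(\lambda_{i+1}-\lambda_i)|y|_1\leq\eta^2$. Let $L=(\lambda_J-\lambda_0)|y|_1$.
\begin{enumerate}
\item If $L\geq2$, then for some $i$ at least $n-1$ coordinates satisfy $\|z_j(\lambda_i)\|\leq\eta^2$.
\item If $L>4+10\eta$, then at least $n-1$ coordinates satisfy $\|z_j(\lambda)\|\leq100\eta$ on all of $[\lambda_0,\lambda_J]$.
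\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|y|_1=1$. Call the $\lambda_i$ \emph{samples}. We have $\sum_j\{z_j\}=-\sum_j\lfloor z_j\rfloor$. So between consecutive samples, a change from positive to negative requires $n-1$ coordinates to cross an integer downwards. The opposite change requires $n-1$ to cross upwards. Since $2(n-1)>n+1$, the sign changes at most once.

Suppose that two consecutive samples are positive and some coordinate crosses an integer between them. Then some coordinate crosses upwards. At the first sample its fractional part is at least $1-\eta^2$, so \emph{all} coordinates are within $\eta^2$ of integers. Call a sample with this last property a \emph{node}. Negative samples are treated by changing $z$ to $-z$.

Two points of the same sign with the same integer parts are at distance less than $2$. Hence every run of samples of constant sign and length at least $2$ contains a node. Together with the first paragraph, this proves (1).

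For (2), take a run of constant sign and length at least $(L-\eta^2)/2>2+4\eta$. We may assume that it is positive. It contains a node $\lambda^*$ at distance at least $\eta$ from both of its ends. Pick a sample in $[\lambda^*+\eta/2,\lambda^*+\eta]$. Every coordinate with $y_j<-2\eta$ has fractional part greater than $1/2$ there, so there is at most one such coordinate. A sample in $[\lambda^*-\eta,\lambda^*-\eta/2]$ shows likewise that at most one has $y_j>2\eta$.

The positive $y_j$ have sum $1/2$, so one of them exceeds $1/3$. It follows that every point of the interval spanned by the run is within distance $4$ of a node. Each coordinate with $|y_j|\leq2\eta$ therefore satisfies $\|z_j\|\leq9\eta$ on this interval. So it varies by at most $18\eta$ there, and by at most $54\eta$ on $[\lambda_0,\lambda_J]$.
\end{proof}

Next we choose the direction of the line. A real number $x$ is \emph{$P$-slow} if $\|cx\|\leq P/p$ for some integer $1\leq c\leq P$.

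\begin{lemma}\label{step}
Let $H\geq R$ be an integer with $4H^9\leq B$, and let $w\in\RR^{n+1}$. There is an integer $v_0\asymp pH^{-6}$ such that, for every $1\leq h\leq H$, the integer $hv_0$ is admissible and every coordinate with $\|hv_0w_j\|\leq H^{-5}$ is $H^4$-slow.
\end{lemma}

\begin{proof}
Consider $v_0=\lfloor p/b\rfloor+t$, where $b\in[H^6,2H^6]$ is prime to $N$ and $H^2<t\leq2H^2$. There are at least $H^{11/2}$ such $b$. We have $bv_0=\kappa+p$ with $bH^2<\kappa\leq4H^8$, so all the $hv_0$ are admissible.

Suppose that no pair $(b,t)$ works. Then there are $h\leq H$ and a coordinate $w_j$, not $H^4$-slow, such that $\|hv_0w_j\|\leq H^{-5}$ for a proportion $\gg1/H$ of the pairs. Two of these pairs have the same $b$. Subtracting, we find an integer $1\leq c<H^2$ and a real $\xi\equiv chw_j\pmod1$ with $|\xi|\leq2H^{-5}$.

For each of these pairs we have $\|v_0\xi\|\leq H^{-3}$ and $|v_0\xi-p\xi/b|\ll H^{-3}$. So $p\xi$ is within $O(H^3)$ of a multiple of $b$, for $\gg H^{9/2}$ values of $b$. Some integer within $O(H^3)$ of $p\xi$ thus has $\gg H^{3/2}$ divisors. By the divisor bound, this integer is zero. Hence $\|chw_j\|\ll H^3/p$, and $w_j$ is $H^4$-slow, a contradiction.
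\end{proof}

\section{Proof of Theorem \ref{galois}}\label{proofgalois}

Put $A=4(2n+3)(8n+10)$ and $C_0=6A^{2n+3}$. Take $\delta$ and $\theta$ as in Proposition \ref{regular}. Applying part (1) of that proposition with $I=[1,R]$ and the $v_0$ of Lemma \ref{step}, we obtain the following.

\begin{itemize}
\item[$(\ast)$] Let $H$ be as in Lemma \ref{step}. Given one or two integers $e\in[1,H]$ and a class $C_e$ for each, there is an $s$ prime to $N$ such that each $es$ lies in $[1,p-2]$ and has type $C_e$.
\end{itemize}

Let $e\leq2R$ divide $N$. If $es$ has type $C$, then $L_e$ is separable and its Frobenius at $\sigma_s^{-1}\pp$ lies in $C$. By $(\ast)$, the Galois group of $L_e$ over $K$ meets every conjugacy class of $S_m$, so it is $S_m$. The same holds for its conjugates, which are the $L_k$ with $\gcd(k,N)=e$. It remains to compare the representations.

\begin{proposition}\label{rigid}
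Let $e\leq2R$ divide $N$, and let $g$ be an integer with $e':=\gcd(g,N)\leq2R$. If $V_e\cong V_g$, then $g\equiv\pm ep^j\pmod N$ for some $j$.
\end{proposition}

\begin{proof}
Write $g\equiv e's_0$ with $s_0$ prime to $N$, and put $g'\equiv es_0^{-1}$. Then
$$
V_{e'}\cong V_{g'},\qquad gg'\equiv ee'\pmod N.
$$
The conclusions for $(e,g)$ and for $(e',g')$ are equivalent, so we may exchange these pairs. Let $w=w(g)$ and $w'=w(g')$.

\emph{Choice of parameters.} Let $P_0=2R$ and $P_{i+1}=P_i^A$. The vectors $w,w'$ have $2n+2$ coordinates in all. So for some $i\leq2n+2$, each of them that is $P_{i+1}$-slow is already $P_i$-slow. Put $P=P_i$, and call these coordinates \emph{slow}. There is an integer $1\leq c\leq P^{2n+2}$ such that every slow coordinate of $w$ has the form
$$
w_j=a_j/c+\vartheta_j,\qquad a_j\in\ZZ,\quad|\vartheta_j|\leq P/p,
$$
and similarly for $w'$. Set
$$
D=P^{2n+3},\qquad\eta=D^{-3},\qquad H=D^{8n+10}.
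$$
Then $ce,ce'\leq D$ and $e,e'\leq D^{1/2}$. Also $H^4=P_{i+1}$ and $H^{12}\leq B$.

Take $v_0$ from Lemma \ref{step} for $w$. By Dirichlet's approximation theorem, there is a positive multiple $h\leq cD^{8(n+1)}\leq H/D$ of $c$ such that $v:=hv_0$ satisfies $\|vw_j\|\leq D^{-8}$ for all $j$. Let $y\equiv vw\pmod{\ZZ^{n+1}}$ with $|y_j|\leq D^{-8}$. The coordinates of $y$ have sum zero. For slow coordinates $y_j=v\vartheta_j$, since $c\mid v$ and $|v\vartheta_j|\ll PH^{-5}$.

Let $\Lambda$ be the largest integer with $e(\Lambda v+1)\leq p-2$. Then $H^5D^{1/2}\ll\Lambda\ll H^6$. By Lemma \ref{step},
\begin{equation}\label{slow}
|y_j|\ll1/\Lambda\quad\Longrightarrow\quad w_j\text{ is slow}.
\end{equation}

Consider the non-zero integers $\lambda\in[-\Lambda,\Lambda]$ for which $s=1+\lambda v$ is prime to $N$ and $e|s|$ is inert. For these, $V_{e|s|}\cong V_{gs}$ by (\ref{transport}). So $w+\lambda y\equiv w(gs)$ is definite by Lemma \ref{inert}. By Proposition \ref{regular}, these $\lambda$ have gaps at most $2R$ and come within $R$ of $\pm\Lambda$. Hence Lemma \ref{line} applies, with
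$$
L=(2+O(\eta))\frac p{ev}|y|_1.
$$

\emph{The long case: $L>4+10\eta$.} Here $n-1$ coordinates satisfy $\|w_j\|\ll\eta$ and $|y_j|\ll\eta/\Lambda$. They are slow by (\ref{slow}). Since $c\eta$ is small, $a_j/c$ is an integer, and so
$$
\|w_j\|=|y_j|/v\ll\eta e/p.
$$
The index $\infty$ is not among them, because $\|w_\infty\|\geq1/(p-1)$. So they are $n-1$ consecutive indices modulo $n$, starting at some $j_0$. As $w_{j+1}\equiv pw_j\pmod 1$, we get $\|w_{j_0}\|\ll\eta ep^{1-n}$. This means that for some $j$
\begin{equation}\label{long}
g\equiv g_0p^j\pmod N,\qquad0<|g_0|\leq p/D^2.
\end{equation}

\emph{The short case: $L\leq4+10\eta$.} Now all coordinates are slow by (\ref{slow}), and $p|\vartheta|_1\leq2e(1+O(\eta))$. For $j\in\ZZ/n$ the number $W_j:=c(p\vartheta_j-\vartheta_{j+1})$ is an integer, and
\begin{equation}\label{digits}
a_{j+1}\equiv pa_j+W_j\pmod c.
\end{equation}
Let $W(x)=\sum_{j=0}^{n-1}W_jx^{n-1-j}$. Then $W(p)=cN\vartheta_0$ and $W(1)=-c(p-1)\vartheta_\infty$. Therefore
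$$
|W|_1+|W(1)|\leq c(p+1)|\vartheta|_1\leq2ce+O(D^{-2}).
$$
The left-hand side is an integer, so
\begin{equation}\label{short}
cg\equiv W(p)\pmod N,\qquad|W|_1+|W(1)|\leq2ce.
\end{equation}

We also claim that if $W=\pm ce\,x^l$, then $g\equiv\pm ep^l$. In that case $p|\vartheta|_1=2e+o(1)$, so $L>2$. By Lemma \ref{line}(1), at least three coordinates come within $\eta^2$ of an integer on the segment. One of them has a finite index $j$ with $W_j=0$. For it, $|\vartheta_j|\leq P/p^2$ and $|\Lambda y_j|\leq P/p$. Hence $\|a_j/c\|<1/c$, that is, $c\mid a_j$. By (\ref{digits}), $c$ divides $a_0$. So $g=Nw_0\equiv N\vartheta_0=\pm ep^l$, as claimed.

\emph{Comparison of $g$ and $g'$.} The same analysis, with the same $c$ and $D$, applies to $(e',g')$. We show that, possibly after exchanging the two pairs,
\begin{equation}\label{small}
g\equiv g_0p^j\pmod N,\qquad0<|g_0|\leq D^2.
\end{equation}
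We use the following fact: an element of $\ZZ[x]/(x^n-1)$ with coefficients smaller than $p/2$ in absolute value is zero if it vanishes modulo $N$ at $x=p$.

If both pairs are long, then $g_0g_0'p^l\equiv ee'$ for some $0\leq l<n$. For $l=n-1$ we would get $g_0g_0'\equiv ee'p$, hence equality, which is impossible because $p\nmid g_0g_0'$. For $l\leq n-2$ the congruence is an equality, so $g_0\mid ee'$.

If $(e,g)$ is long and $(e',g')$ is short, with polynomial $W'$, then (\ref{long}) and (\ref{short}) give $g_0x^jW'=cee'$ in $\ZZ[x]/(x^n-1)$. So $g_0\mid cee'$.

If both are short, we get in the same way that $t=W/ce$ and $t'=W'/ce'$ satisfy $tt'=1$ in $\QQ[x]/(x^n-1)$. By (\ref{short}),
$$
2|t(1)|\leq|t|_1+|t(1)|\leq2,
$$
and likewise for $t'$. Since $t(1)t'(1)=1$, equality holds throughout. So the coefficients of $t$ have constant sign and sum $\pm1$, and so do those of $t'$. As $tt'=1$, we must have $t=\pm x^l$. The claim above gives $g\equiv\pm ep^l$. This proves (\ref{small}) in all cases.

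Finally, suppose that $|g_0|\neq e$. By $(\ast)$ there is an $s$ prime to $N$ such that $es$ is inert and $|g_0|s$ has the type of the identity. The decomposition group at $\pp$ then acts trivially on $V_{|g_0|s}$. Since $\sigma_p$ fixes $\pp$, it also acts trivially on $V_{gs}$. This contradicts $V_{es}\cong V_{gs}$.
\end{proof}

The representations $V_e$ and $V_{ep}$ look alike at every prime above $p$, so they need a separate argument.

\begin{proposition}\label{frob}
If $e\leq2R$ divides $N$ and $V_e\cong V_{ep^j}$, then $n\mid j$.
\end{proposition}

\begin{proof}
By (\ref{transport}), these $j$ form a subgroup of $\ZZ/n$. If it is non-trivial, it contains $n/\ell$ for some prime $\ell\mid n$. Let $\sigma=\sigma_p^{n/\ell}$, let $K'\subset K$ be its fixed field, and let $E$ be the splitting field of $L_e$ over $K$. All primes above $p$ are inert in $K/K'$.

The field $E$ is cut out by $V_e$, so $E/K'$ is Galois. Conjugation by a lift of $\sigma$ preserves the character of $V_e$. It therefore preserves the transpositions in $\Gal(E/K)=S_m$, and is inner. Since $S_m$ has trivial centre,
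$$
\Gal(E/K')=S_m\times\langle\tau\rangle,
$$
where $\tau$ has order $\ell$ and lifts $\sigma$.

Suppose that $\ell\leq m$. At an unramified prime of $E$ above $p$, the Frobenius over $K$ is the $\ell$-th power of the Frobenius over $K'$. So it is an $\ell$-th power in $S_m$. But by $(\ast)$ one of these elements is an $\ell$-cycle, which is not an $\ell$-th power.

Otherwise $\ell=n\geq5$ and $\sigma=\sigma_p$. Every decomposition group above $p$ in $\Gal(E/K')$ surjects onto $\langle\tau\rangle$, so it contains $\tau$, because $\ell\nmid m!$. For $\alpha\in Z_e$, the quotient $\tau(\alpha)/\alpha$ therefore has absolute value $1$ at all places, and is a root of unity. It is then fixed by the commutator subgroup $A_m$, which commutes with $\tau$ and is transitive on $Z_e$. Hence it is a number $\zeta$ independent of $\alpha$.

So the coefficients $c_d$ of $L_e$ satisfy $\sigma_p(c_d)=\zeta^dc_d$, and $\sigma_p$ fixes $c_1^2/c_2$. By (\ref{carlitz}) this gives $(x_2/x_1)^e\in\Fp$, contrary to Proposition \ref{regular}(2).
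\end{proof}

By the two propositions and (\ref{transport}), if $\gcd(k,N)$ and $\gcd(k',N)$ are at most $2R$ and $V_k\cong V_{k'}$, then $k'\equiv\pm k$.

Now let $\chi_k$ be large, of order $d$, and let $\chi_{k'}$ be any non-trivial character, of order $d'$, with $V_k\cong V_{k'}$. For every unit $s\equiv1\pmod{d'}$ we have $V_{sk}\cong V_{k'}\cong V_k$, so $s\equiv\pm1\pmod d$. Thus $\QQ(\mu_{d'})$ contains the real subfield of $\QQ(\mu_d)$, whose conductor is $d$ or $d/2$. Hence $d\mid2d'$ and $\gcd(k',N)\leq2R$. So $k'\equiv\pm k$, and Theorem \ref{galois} is proved. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

We view the relations as a Galois module, following Girstmair \cite{girstmair} and Kowalski \cite{kowalski}. Let $Q$ be as in Theorem \ref{galois}, and consider the $\Gal(\overline\QQ/K)$-equivariant linear map
$$
\Phi:\bigoplus_{\chi\in\XX}\QQ^{Z_\chi}\longrightarrow(\overline\QQ^\times\otimes\QQ)/p^\QQ,\qquad(\nu_{\chi,\alpha})\longmapsto\prod_{\chi,\alpha}\alpha^{\nu_{\chi,\alpha}}.
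$$
A relation as in Theorem \ref{main} gives an element of $\ker\Phi$, after adding up the coefficients of any repeated zero. The $L$-function of a large character has no repeated zeros.

Let $\chi\in\XX$ be large. Then $V_\chi$ is irreducible of dimension $m-1\geq2$. Each $\QQ^{Z_{\chi'}}$ is the sum of a trivial representation and $V_{\chi'}$, which has dimension at most $m-1$. By Theorem \ref{galois}, $V_\chi$ therefore occurs exactly once in the source of $\Phi$. So either $\ker\Phi$ contains $V_\chi$, or its projection to $V_\chi$ is zero. The second alternative says that $\nu_{\chi,1}=\cdots=\nu_{\chi,m}$ in every relation, which is what we have to prove.

Suppose that the first alternative holds, and write $Z_\chi=\{\alpha_1,\ldots,\alpha_m\}$. Then $\alpha_1/\alpha_2$ is a root of unity, so it is fixed by $A_m$. Applying $3$-cycles we get
$$
\alpha_1/\alpha_2=\alpha_2/\alpha_i=\alpha_i/\alpha_1\qquad\text{for every }i\geq3.
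$$
Since the $\alpha_i$ are distinct, this forces $m=3$ and $\alpha_1+\alpha_2+\alpha_3=0$. But $L(u,\chi)$ is conjugate to some $L_e$ with $e\leq R$, whose linear coefficient is non-zero by (\ref{carlitz}). This contradiction completes the proof. \qed

\begin{thebibliography}{BDKL24}

\bibitem[BDKL24]{bdkl}
A.~Bailleul, L.~Devin, D.~Keliher and W.~Li, \emph{Exceptional biases in counting primes over function fields}, J. London Math. Soc. \textbf{109} (2024); arXiv:2302.13665.

\bibitem[BEW98]{bew}
B.~C. Berndt, R.~J. Evans and K.~S. Williams, \emph{Gauss and Jacobi sums}, Wiley, 1998.

\bibitem[CFJ17]{cfj}
B.~Cha, D.~Fiorilli and F.~Jouve, \emph{Independence of the zeros of elliptic curve $L$-functions over function fields}, Int. Math. Res. Not. (2017); arXiv:1502.05294.

\bibitem[Cha08]{cha}
B.~Cha, \emph{Chebyshev's bias in function fields}, Compos. Math. \textbf{144} (2008), 1351--1374.

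\bibitem[CM06]{cafure-matera}
A.~Cafure and G.~Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. \textbf{12} (2006), 155--185.

\bibitem[Gir99]{girstmair}
K.~Girstmair, \emph{Linear relations between roots of polynomials}, Acta Arith. \textbf{89} (1999), 53--96.

\bibitem[Gos96]{goss}
D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[Kow08]{kowalski}
E.~Kowalski, \emph{The large sieve, monodromy, and zeta functions of algebraic curves, II: independence of the zeros}, Int. Math. Res. Not. (2008); arXiv:0807.2118.

\bibitem[PG20]{perret}
C.~Perret-Gentil, \emph{Roots of $L$-functions of characters over function fields, generic linear independence and biases}, Algebra Number Theory \textbf{14} (2020), 1291--1329.

\bibitem[Ros02]{rosen}
M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics, vol. 210, Springer, 2002.

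\bibitem[RS94]{rubinstein-sarnak}
M.~Rubinstein and P.~Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem[Tha09]{thakur}
D.~S. Thakur, \emph{Power sums with applications to multizeta and zeta zero distribution for $\mathbb F_q[t]$}, Finite Fields Appl. \textbf{15} (2009), 534--552.

\end{thebibliography}

\end{document}
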